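\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\chr}{char}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Extension of torsors and nef models of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a discrete valuation ring with fraction field $K$. Let $X$ be a proper flat $R$-scheme with a section, which is normal or has reduced special fibre. We prove that a connected pointed finite torsor over $X_K$ extends to a torsor under a finite flat $R$-group scheme if and only if the vector bundle attached to a faithful representation has a model with nef special fibre, and if and only if the torsor extends after some faithfully flat extension of $R$. For $X$ smooth and projective this becomes a finite test: the semistability of one tensor square, or of one Frobenius pull-back of explicit order, which cannot be lowered in general. As an application, for a smooth projective curve in positive residue characteristic, the morphism of fundamental group schemes $\pi(X_K,x_K)\to\pi(X,x)_K$ is an isomorphism exactly when the genus is at most one.
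\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a discrete valuation ring (DVR) with uniformizer $t$, fraction field $K$ and residue field $k$. Let $X$ be a flat $R$-scheme and $f:Y\to X_K$ a torsor under a finite $K$-group scheme $G$. A \emph{finite model} of $f$ is a torsor $\sY\to X$ under a finite flat $R$-group scheme $M$, with an identification of $(M_K,\sY_K)$ with $(G,Y)$. The search for such models goes back to Grothendieck's work on specialization \cite[Expos\'e X]{SGA}; see \cite{AE18} for its history.

Antei and Calvo-Monge \cite[Theorem 1.1]{AC} gave the following sufficient condition. Let $R$ be complete, let $X$ be proper with integral and normal fibres, and let $Y$ be pointed and Nori-reduced, that is, $\sO_Y(Y)=K$. Suppose that, for a finite extension $K'/K$, the morphism $Y_{K'}\to X_K$ extends to a finite flat $\varphi:Z\to X$ such that $\varphi^*\varphi_*\sO_Z$ is free and $\sO_Z(Z)$ is the integral closure of $R$ in $K'$. Then $f$ extends to a torsor under a quasi-finite flat group scheme. In this article we replace their condition by a numerical one, which is necessary and sufficient for the existence of a finite model.

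Unless otherwise stated, $R$ is an arbitrary DVR, and $X$ is a proper flat $R$-scheme with connected generic fibre $j:X_K\to X$ and a section $x\in X(R)$, such that
\begin{equation}\tag{N}\label{N}
\sO_X\text{ is integrally closed in }j_*\sO_{X_K}.
\end{equation}
This holds if $X$ is normal, whatever the multiplicities of $X_k$, and also if $X_k$ is reduced. Torsors come with a point $y\in Y(K)$ above $x_K$. For a finite dimensional representation $W$ of $G$ we put $V_W=Y\times^GW$; thus $f_*\sO_Y=V_{K[G]}$. We call $W$ faithful if $G\to\GL(W)$ is a closed immersion. A \emph{model} of a vector bundle $V$ on $X_K$ is a coherent subsheaf $E\subset j_*V$ with $E_K=V$. It is a \emph{nef model} if it is locally free and $E_k$ is nef.

\begin{theorem}\label{main}
Let $G$ be finite and $Y$ connected. The following are equivalent.
\begin{enumerate}
\item[(a)] The torsor $f$ has a finite model.
\item[(b)] For some faithfully flat $R$-algebra $R'$, the pull-back of $f$ to $X_{R'\otimes_RK}$ extends to a torsor over $X_{R'}$ under a finite locally free $R'$-group scheme.
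\item[(c)] For some faithful $W$, the bundle $V_W$ is a quotient of the generic fibre of a vector bundle on $X$ whose special fibre is nef.
\item[(d)] For every $W$, the bundle $V_W$ has a nef model.
\end{enumerate}
If they hold and $\sO_Y(Y)=K$, there is a unique finite model $\sY$ with $H^0(\sY_k,\sO)=k$, and it maps to every other finite model.
\end{theorem}

The implication (b)$\Rightarrow$(a) says that extending scalars never helps, however wild the ramification. It becomes false if any one of properness, condition \eqref{N}, the point $y$ or the connectedness of $Y$ is dropped (Remark \ref{hyp}). Since a bundle trivialized by a finite cover is nef, the next corollary contains Theorem 1.1 and Corollary 1.2 of \cite{AC}.

\begin{corollary}\label{cor}
Let $G$ be finite and $Y$ connected. Let $\varphi:Z\to X$ be a finite flat morphism whose generic fibre factors through a faithfully flat morphism $Z_K\to Y$. If $(\varphi_*\sO_Z)^\vee$ is nef on $X_k$, then $f$ has a finite model.
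\end{corollary}

In the case of good reduction one need not search through all models. Suppose that $k$ is algebraically closed of characteristic $p>0$ and that $X$ is smooth and projective of positive relative dimension, with a fixed polarization. Call a model \emph{semistable} if its special fibre is torsion free and slope semistable. By Langton's theorem every $V_W$ has one. For a finite $\Kb$-group scheme $\Gamma$, let $h(\Gamma)$ be the Frobenius height of $\Gamma^0$, which is zero if $\Gamma$ is \'etale. Put
\[
m(G)=\min_{\Gamma=G_{\Kb}/N}\Big(h(\Gamma)+v_p\big(|\Gamma(\Kb)|\big)\Big),
\]
where $N$ runs through the normal subgroup schemes of $G_{\Kb}$ whose irreducible representations all have dimension one. Then $p^{m(G)}$ divides the order of $G$. We write $F$ for the absolute Frobenius.

\begin{theorem}\label{test}
In this situation let $G$ be finite, $Y$ connected and $W$ faithful. Let $E$ be any semistable model of $V_W$, and $A$ any semistable model of $f_*\sO_Y$. The following are equivalent.
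\begin{enumerate}
\item[(i)] The torsor $f$ has a finite model.
\item[(ii)] $(F^{m(G)})^*E_k$ is semistable.
\item[(iii)] $A_k\otimes A_k$, modulo torsion, is semistable.
\end{enumerate}
For every $p$ and every $m\geq1$ there is an example with $m(G)=m$ in which $(F^{m-1})^*E_k$ is semistable and $f$ has no finite model.
\end{theorem}

When $m(G)=0$, condition (ii) holds automatically. For projective $X$ this recovers the extension of prime to $p$ torsors \cite[Theorem 4.3]{AC} and of Nori-reduced commutative torsors \cite{A11}. If $\chr K=0$, Jordan's theorem bounds $m(G)$ in terms of $\dim W$ alone. Our examples for $m\geq2$ have $\chr K=p$; we do not know whether the exponent can then be lowered in mixed characteristic.

Besides \cite{AC}, the closest earlier work is that of Hai and dos Santos \cite{HdS}, which builds on Mehta--Subramanian \cite{MS13} and Deninger--Werner \cite{DW}. They take $R$ Henselian and Japanese and $X$ projective, with reducedness and normality assumptions. In that setting they reduce quasi-finite torsors to finite ones, and obtain finite torsors from bundles both of whose fibres are essentially finite. So the finiteness of $M$ is due to them in their setting, and so is the substance of (d)$\Rightarrow$(a) when the special fibre of the bundle is known to be essentially finite. Here only nefness is assumed, and this is what Theorem \ref{test} needs. Bundles with numerically flat reduction are the subject of \cite{DW}, and flat closures of subgroups of $\GL_n$ are used in the semistable reduction of principal bundles \cite{BP}.

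In \S\ref{sec2} we show that the closure of $Y$ in the frame bundle of a nef model is a torsor; there $G$ need not be finite. Theorem \ref{main} is proved in \S\ref{sec3}, and the equivalences of Theorem \ref{test} in \S\ref{sec4}. In \S\ref{sec5} we turn to the morphism
\[
\psi:\pi(X_K,x_K)\to\pi(X,x)_K .
\]
Whether it is an isomorphism is left open in \cite[\S4]{AC}. We answer this for every smooth projective curve in positive residue characteristic (Theorem \ref{psi}), and deduce the examples of Theorem \ref{test}.

\section{Nef models of vector bundles}\label{sec2}

\subsection{A short review of nef bundles}\label{nef}
A vector bundle on a proper scheme over a field is \emph{nef} if its pull-back to any smooth projective curve over the algebraic closure has no quotient bundle of negative degree. It is \emph{numerically flat} if its dual is nef too. We use the following standard facts; see \cite{Ba} and \cite[\S1.2]{La11}.

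Nefness is preserved by pull-backs, locally free quotients, extensions and tensor products. It can be checked after a field extension or a proper surjective pull-back. A nef bundle with numerically trivial determinant is numerically flat.

On a geometrically connected proper scheme, a section of a numerically flat bundle which is nonzero at one point vanishes nowhere. Indeed, two closed points are joined by a chain of curves, and on a smooth curve a nonzero section with a zero spans a line subbundle of positive degree.

Numerically flat bundles on smooth projective varieties are slope semistable. On smooth projective curves in characteristic $p$, separable pull-back preserves semistability, and a bundle of degree zero is nef if and only if all its Frobenius pull-backs are semistable.

\subsection{The closure of a torsor in a frame bundle}
The aim of this subsection is the following theorem. Its hypothesis on characters is automatic for finite $G$.

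\begin{theorem}\label{closure}
Let $G$ be an affine algebraic $K$-group scheme and $f:Y\to X_K$ a pointed $G$-torsor such that the line bundles attached to the characters of $G$ are numerically trivial. Let $W$ be faithful and let $E$ be a nef model of $V_W$. View $\Lambda=x^*E$ as a lattice in $W$ by means of $y$. Let $M$ be the schematic closure of $G$ in $\GL(\Lambda)$, and $\sY$ that of $Y$ in $P=\mathrm{Isom}(\Lambda\otimes\sO_X,E)$. Then $\sY\to X$ is an $M$-torsor and $E=\sY\times^M\Lambda$.
\end{theorem}

The difficulty is the faithful flatness of $\sY$ over $X$. It comes from a lemma on vector bundles.

\begin{lemma}\label{key}
Let $T$ be a proper flat $R$-scheme satisfying \eqref{N}, and $E$ a vector bundle on $T$ with $E_k$ nef. Let $E_K\to Q$ be a surjection onto a vector bundle with numerically trivial determinant. Then the image of $E\to j_*Q$ is locally free, with numerically flat special fibre.
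\end{lemma}

\begin{proof}
The surjection is a section over $T_K$ of the Grassmannian of quotients of $E$. Its schematic closure $T'$ is proper over $T$ and flat over $R$, and $T'_K=T_K$. Let $\mathcal Q$ be the tautological quotient on $T'$ and $L=\det\mathcal Q$. Both are nef on $T'_k$.

We claim that $L\cdot C=0$ for every integral curve $C\subset T'_k$. By Chow's lemma there are an integral projective flat $R$-scheme $T''$, an $R$-morphism $T''\to T'$ and an integral curve $C''\subset T''_k$ mapping onto $C$. Let $H$ be ample on $T''$ and $d=\dim T''_K$, so that $T''_k$ has pure dimension $d$. Cut the cycle $[T''_k]$ successively by $d-1$ sections of powers of $H$, each vanishing on $C''$ but on no component of the preceding cycle. This represents a positive multiple of $H^{d-1}\cdot[T''_k]$ by an effective $1$-cycle containing $C''$. By flatness,
\[
L\cdot H^{d-1}\cdot[T''_k]=L\cdot H^{d-1}\cdot[T''_K]=0 .
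\]
As $L$ is nef on $T''_k$, we get $L\cdot C''=0$, which proves the claim.

Since $L$ is ample relative to $T'\to T$, this morphism contracts no curve, so it is finite. The direct image of $\sO_{T'}$ is then a finite subalgebra of $j_*\sO_{T_K}$, and \eqref{N} gives $T'=T$. Hence $\mathcal Q$ is the image of $E\to j_*Q$. Its special fibre is nef with numerically trivial determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
By Lemma \ref{key}, applied to the identity of $E_K$, the bundle $E_k$ is numerically flat. Therefore
\[
\sF=\sO_X\oplus(E^\vee\otimes\Lambda)\oplus(E\otimes\Lambda^\vee)
\]
has nef special fibre. The constants and the matrix coefficients of a frame and of its inverse define a map from $\sF$ to the $\sO_X$-algebra of $P$, whose image generates this algebra. So the algebra $\sA$ of $\sY$ is the increasing union of the images $\sA_n$ of the maps $\sF^{\otimes n}\to j_*f_*\sO_Y$.

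Over $X_K$ such a map is the twist by $Y$ of a map of $G$-modules with target $K[G]$, where $G$ acts by left translations. Its image is thus $V_{W_n}$ for a finite dimensional subrepresentation $W_n\subset K[G]$, and $\det V_{W_n}$ is numerically trivial by hypothesis. By Lemma \ref{key}, $\sA_n$ is a vector bundle with numerically flat special fibre. In particular $\sY$ is flat over $X$.

The identity frame is an $R$-point of $P$ above $x$ with generic point $y$, so it lies in $\sY$. Hence the section $1$ of $\sA_n$ is nonzero at the closed point of $x$. By Zariski's connectedness theorem $X_k$ is geometrically connected, so $1$ vanishes nowhere on $X_k$. As this holds for every $n$, all fibres of $\sY\to X$ are nonempty. Thus $\sY\to X$ is faithfully flat and of finite type.

Finally, $\sY\times_X\sY$ and $\sY\times_RM$ are $R$-flat closed subschemes of $P\times_XP\simeq P\times_R\GL(\Lambda)$ with the same generic fibre, so they coincide. Hence $\sY$ is a reduction of $P$ to $M$.
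\end{proof}

\begin{lemma}\label{finite}
In Theorem \ref{closure}, if $G$ is finite and $Y$ is connected, then $M$ is finite.
\end{lemma}

\begin{proof}
Having a rational point, $Y$ is geometrically connected. We may therefore base change the torsor $\sY$ to the completion of $R$ and assume $R$ complete. The group $M$ is flat of finite type with finite generic fibre, so $M_k$ is finite and $\sY_k$ is proper. By \cite[III, 5.5.1]{EGA} there is an open and closed subscheme of $\sY$ which is proper over $R$ and contains $\sY_k$. But $\sY$ is connected, since $Y$ is dense in it. So $\sY\to X$ is proper and affine, hence finite, and so is $M=x^*\sY$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{The equivalences}
The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(c) are clear.

\smallskip
(a)$\Rightarrow$(d). As $M$ is finite and flat, $W$ contains an $M$-stable lattice $\Lambda$. The model $\sY\times^M\Lambda$ is trivialized by the finite cover $\sY\to X$, so it is nef.

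\smallskip
(c)$\Rightarrow$(a). Lemma \ref{key} gives a nef model of $V_W$. Apply Theorem \ref{closure} and Lemma \ref{finite}.

\smallskip
(b)$\Rightarrow$(c). Put $V=f_*\sO_Y$. We show, without using \eqref{N}, that $V^{\oplus n}$ has a nef model for some $n\geq1$.

Suppose first that $R$ is complete. The finitely generated $R$-subalgebras of $R'$ are torsion free and $t$ is not a unit in them, so they are faithfully flat. The data in (b) are finitely presented, so we may assume $R'$ finitely generated. By the existence of quasi-finite flat quasi-sections \cite[IV, 17.16.2]{EGA}, and since $R$ is Henselian, we may even assume that $R'$ is finite and free over $R$, of rank $n\geq1$.

Let $\sA'$ be the algebra of the torsor over $X_{R'}$, and $E$ its direct image on $X$. This is a vector bundle with generic fibre $V^{\oplus n}$. A composition series of the ring $R'\otimes_R\bar k$ gives a filtration of $E_{\bar k}$ whose graded pieces are base changes of $\sA'$ along homomorphisms $R'\to\bar k$. Each is the algebra of a finite torsor over $X_{\bar k}$, hence is nef. So $E_k$ is nef.

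For general $R$, apply this to $R'\otimes_R\widehat R$ to obtain a nef model $E'$ on $X_{\widehat R}$. Take any model $E_0$ of $V^{\oplus n}$ on $X$. After scaling, $t^aE_{0,\widehat R}\subset E'\subset E_{0,\widehat R}$ for some $a$. Then $E'/t^aE_{0,\widehat R}$ is a subsheaf of $E_0/t^aE_0$, and its preimage $E\subset E_0$ satisfies $E_{\widehat R}=E'$. So $E$ is a nef model. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
As $Z_K\to Y$ is finite and faithfully flat, $f_*\sO_Y$ is a subbundle of $(\varphi_*\sO_Z)_K$. Dualizing gives (c) with $W=K[G]^\vee$.
\end{proof}

\subsection{The canonical model}
Assume now that (a) holds and that $\sO_Y(Y)=K$. We identify a finite model with its algebra, a subsheaf of $j_*f_*\sO_Y$. The point $y$ extends to each finite model and identifies its fibre over $x$ with its group. An inclusion of algebras therefore gives a morphism of groups and of torsors, because the required identities hold over $K$. The following lemma is a variant of the ``prudence'' argument of \cite{HdS}.

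\begin{lemma}\label{acc}
Every increasing sequence $\sA_1\subset\sA_2\subset\cdots$ of algebras of finite models is stationary.
\end{lemma}

\begin{proof}
We shall not use \eqref{N}, so we may assume $R$ complete. Let $(M_i,\sY_i)$ be the models, $B=\bigcup R[M_i]\subset K[G]$ and $I=\bigcap t^nB$. The module $B/I$ is torsion free, of finite rank and $t$-adically separated, hence finite and free. The ideal $I$ is divisible, so it maps to zero in every finite free $R$-module; it is therefore a Hopf ideal. Fix $i$ such that $R[M_i]\to B/I$ is onto. Then $D=\Spec B/I$ is a finite flat closed subgroup of $M_i$.

The ideal $R[M_i]\cap I$ of $D$ is finitely generated. So for each $n$ it lies in $t^nR[M_l]$ for some $l\geq i$, which means that $M_l\to M_i$ factors through $D$ modulo $t^n$. Since
\[
\sA_i/t^n=\sY_l\times^{M_l}\big(R[M_i]/t^n\big),
\]
the module $H^0(X,\sA_i/t^n)$ contains $R[D\backslash M_i]/t^n$, which has length $n[M_i:D]$. On the other hand $H^0(X,\sA_i)=R$, so the length of $H^0(X,\sA_i/t^n)$ is at most $n$ plus the length of the torsion of $H^1(X,\sA_i)$. Letting $n$ grow gives $D=M_i$. Hence $I=0$ and $B=R[M_i]$, so that $M_l=M_i$ and $\sY_l=\sY_i$ for $l\geq i$.
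\end{proof}

Let $\epsilon:K[G]\to K$ be evaluation at the identity, and let $\sL$ be the set of nef models $E$ of $f_*\sO_Y$ with $\epsilon(x^*E)\subset R$. It contains the algebras of all finite models, and it is closed under sums by Lemma \ref{key}.

Conversely, each $E\in\sL$ lies in the algebra of a finite model. Indeed, Theorem \ref{closure} and Lemma \ref{finite} give a finite model with $E=\sY\times^M\Lambda$ and $\Lambda\subset K[G]$. A function $u\in\Lambda$ equals the matrix coefficient $g\mapsto\epsilon(g^{-1}u)$, so $\Lambda\subset R[M]$. By Lemma \ref{acc} it follows that $\sL$ has a largest element $\sA$, which is the algebra of a finite model $(M,\sY)$. This model maps to all the others.

Let $s\in H^0(X_k,\sA_k)$ vanish at the marked point of $\sY_k$. The sheaf
\[
E'=\{(a,c)\in\sA\oplus\sO_X:\ a\equiv cs \bmod t\}
\]
is an extension of $\sO_X$ by $t\sA$, so it is a vector bundle with nef special fibre. Its image under $(a,c)\mapsto a/t$ is a nef model by Lemma \ref{key}. It belongs to $\sL$ by the choice of $s$, so it is contained in $\sA$. This means that $s=0$. Thus $H^0(\sY_k,\sO)=k$.

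Finally, let $(M',\sY')$ be any finite model with $H^0(\sY'_k,\sO)=k$, and let $D$ be the image of $M_k\to M'_k$. As in Lemma \ref{acc}, $k[D\backslash M'_k]\subset H^0(\sY'_k,\sO)$, so $D=M'_k$. The two groups have the same order, so $M\to M'$ is an isomorphism over $k$, hence over $R$. Therefore $\sY=\sY'$, and Theorem \ref{main} is proved. \qed

\begin{remark}\label{hyp}
Let $\chr k\neq2,3$. In each of the following examples one hypothesis is dropped, (b) holds and (a) fails.

\emph{Properness.} Let $X=\Spec R[a,b]/(a^2-tb^2-1)$, and let $f$ be multiplication by $3$ on the torus $X_K$. Over $R[\sqrt t]$ it extends to the $\mu_3$-torsor $z^3=a+b\sqrt t$. But $G$ is a ramified form of $\mu_3$, so it has no finite flat model.

\emph{Connectedness.} Take the trivial torsor under this same group, over any $X$.

\emph{The point $y$.} Twist a connected pointed \'etale double cover of a smooth $X$ by $K(\sqrt t)$. The fibre over $x_K$ is then ramified.

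\emph{Condition \eqref{N}.} Let $X'$ be an elliptic curve over $R$ with a point $v\in X'(k)\setminus2X'(k)$. Let $X$ be obtained by identifying the closed points $0$ and $v$, and let $f$ be multiplication by $2$. A finite model would be \'etale and would pull back to multiplication by $2$ on $X'$. This is impossible, since the fibres of the latter over $0$ and $v$ are not isomorphic. They become isomorphic after an unramified extension, and then they can be glued. Here (c) holds too, as our proof of (b)$\Rightarrow$(c) did not use \eqref{N}.
\end{remark}

\section{Proof of Theorem \ref{test}}\label{sec4}

We prove the equivalences here; the examples are given in Proposition \ref{sharp}. By Theorem \ref{main} we may assume that $R$ is complete. Let $H$ be the polarization and $d=\dim X_k$. We need three known results.

\begin{itemize}
\item \emph{Langton's theorem} (\cite{Lt}; see \cite[\S5]{La14} for this generality). A semistable bundle on $X_K$ has a semistable model. If $d=1$, the special fibres of two such models have the same stable Jordan--H\"older factors.
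\item \emph{The Mehta--Ramanathan theorem} \cite[Theorem 7.2.1]{HL}. If $d\geq2$, a semistable torsion free sheaf on $X_k$ stays semistable on a general hypersurface of sufficiently large degree.
\item \emph{Langer's theorem} \cite[Theorem 4.1 and \S5]{La11}. Let $U$ be a torsion free sheaf on $X_k$ with $\mathrm{ch}_1(U)H^{d-1}=\mathrm{ch}_2(U)H^{d-2}=0$ and with the same reduced Hilbert polynomial as $\sO_{X_k}$. If all $(F^n)^*U$ are semistable, then $U$ is locally free and numerically flat.
\end{itemize}

We first treat condition (ii) on a curve.

\begin{lemma}\label{curve}
Let $C$ be a smooth projective $R$-curve with connected fibres, and $Y\to C_K$ a torsor under a finite group scheme $G$, not necessarily pointed or connected. Let $E$ be a locally free model of $V_W$, and $m=m(G)$. If $(F^m)^*E_k$ is semistable, then $E_k$ is nef.
\end{lemma}

\begin{proof}
Choose $N$ and $\Gamma$ realizing $m$, and put $h=h(\Gamma)$. A finite extension of $K$ does not change the special fibre. We may thus assume that $N$ is defined over $K$ and preserves a complete flag in $W$, and that $\Gamma/\Gamma^0$ is constant.

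Let $L$ be the residue field at a generic point of the $\Gamma$-torsor $Y/N$, and $L_0$ the residue field at its image in $(Y/N)/\Gamma^0$. Then $L^{p^h}\subset L_0$, and $L_0/K(C)$ is Galois of degree dividing $|\Gamma(\Kb)|$. Let $Z$ be the normalization of $C$ in $L$. It is finite over $C$, since $R$ is excellent.

Let $D$ be the normalization of an irreducible component of $Z_k$. The residue degrees of $L_0$ over the generic point of $C_k$ divide $[L_0:K(C)]$, so their inseparable parts divide $p^{m-h}$. Hence the $p^m$-th power of every element of $k(D)$ is separable over $k(C_k)$. So $D\to C_k$ is composed of a separable morphism and at most $m$ Frobenius morphisms. Consequently $E|_D$ is semistable of degree zero.

The flag in $W$ gives a filtration of $E|_{Z_K}$ whose graded pieces are torsion line bundles. Let $Z'$ be the closure of the corresponding section in the flag bundle of $E|_Z$, and let $Q_i$ be the tautological quotient of rank $i$ on $Z'$. As $Z$ is normal, each component of $Z'_k$ is either contracted in $Z$ or birational to a component of $Z_k$. In both cases $E$ is semistable of degree zero on its normalization, so $Q_i$ has nonnegative degree there. The sum of these degrees, weighted by the multiplicities of the components, is $\deg Q_{i,K}=0$. Hence they all vanish.

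Thus $E|_D$ is an iterated extension of line bundles of degree zero. It is therefore nef, and so is $E_k$.
\end{proof}

Return to $X$. By the Mehta--Ramanathan theorem there is a smooth connected complete intersection curve $C_k\subset X_k$, of large multidegree, with two properties. First, $E_k$ and $A_k$ are locally free along $C_k$. Second, those among
\[
E_k,\quad A_k,\quad (F^{m(G)})^*E_k,\quad (A_k\otimes A_k)/\text{torsion}
\]
which are semistable stay so on $C_k$. Lifting the equations gives a smooth relative curve $C\subset X$ along which $E$ and $A$ are locally free. If $d=1$ we take $C=X$.

\begin{lemma}\label{restr}
The torsor $f$ has a finite model if and only if $E|_{C_k}$ is nef, and in that case $E$ is a nef model. The same holds for $A$.
\end{lemma}

\begin{proof}
Suppose that $f$ has a finite model. Then $V_W$ has a nef model $E'$. The bundle $E'|_{C_k}$ is nef of degree zero, so it is semistable and its stable factors are nef. By Langton's theorem $E|_{C_k}$ has the same factors, hence is nef.

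Conversely, let $E|_{C_k}$ be nef. Each $(F^n)^*E_k$ is semistable on $C_k$. By openness it is semistable on a general curve of the same multidegree, and hence on $X_k$. The Chern classes of $V_W$ are numerically trivial, because $V_W$ becomes trivial on a finite cover. By flatness $E_k$ satisfies the numerical hypotheses of Langer's theorem. So $E_k$ is locally free and numerically flat, $E$ is a nef model, and Theorem \ref{main} applies. The case of $A$ is the case $W=K[G]$.
\end{proof}

If (i) holds, then $E_k$ and $A_k$ are numerically flat by Lemma \ref{restr}, which gives (ii) and (iii). Lemmas \ref{curve} and \ref{restr} show that (ii) implies (i).

Assume (iii), and put $B=A|_{C_k}$. Since $f$ is a torsor, $A_K\otimes A_K\simeq A_K^{\oplus|G|}$. By Langton's theorem on $C$, the semistable bundle $B\otimes B$ belongs to the class $\mathcal C$ of semistable bundles of degree zero all of whose stable factors occur in $B$. This class is closed under extensions, and under subbundles and quotient bundles of degree zero.

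If $S$ and $S'$ are stable factors of $B$, then $S\otimes S'$ is a graded piece of a filtration of $B\otimes B$ by subbundles of degree zero, so it lies in $\mathcal C$. Hence $\mathcal C$ is closed under tensor products. It is then closed under $F^*$, because $F^*U$ is a subbundle of the quotient $\mathrm{Sym}^pU$ of $U^{\otimes p}$. So all Frobenius pull-backs of $B$ are semistable, $B$ is nef, and Lemma \ref{restr} gives (i). \qed

\section{Application: the generic fibre of the fundamental group scheme}\label{sec5}

In this section $X$ is smooth and projective over an arbitrary DVR with $\chr k=p>0$. The fundamental group scheme $\pi(X,x)$ classifies pointed torsors over $X$ under finite flat $R$-group schemes \cite{AEG}. The morphism $\psi:\pi(X_K,x_K)\to\pi(X,x)_K$ is faithfully flat, and it is an isomorphism if and only if every pointed Nori-reduced finite torsor over $X_K$ has a finite model \cite[Theorem 2.2 and Corollary 3.1]{A10}. The essentially finite bundles on $X_K$ are the bundles $V_W$ attached to such torsors. So, by Theorem \ref{main}, \emph{$\psi$ is an isomorphism if and only if every essentially finite bundle on $X_K$ has a nef model}.

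\begin{theorem}\label{psi}
\begin{enumerate}
\item If $\mu_{\max}(\Omega^1_{X_k})\leq0$ for some polarization of $X$, then $\psi$ is an isomorphism.
\item If $X$ is a curve of genus $g$, then $\psi$ is an isomorphism if and only if $g\leq1$.
\end{enumerate}
\end{theorem}

Part (1) applies whenever $X_k$ has nef tangent bundle. For abelian schemes it was proved in \cite{A10}. Part (2) includes constant families in equal characteristic.

\begin{proof}[Proof of \textup{(1)}]
By Theorem \ref{main} we may replace $R$ by a faithfully flat DVR with algebraically closed residue field. Under the hypothesis, Frobenius pull-back preserves semistability on $X_k$ \cite[Theorem 2.1]{MR}. So condition (ii) of Theorem \ref{test} always holds.
\end{proof}

This covers $g\leq1$, and (2) follows from the next proposition. The cuspidal degenerations in its proof are familiar from Raynaud's work \cite{Ra90}. The unipotent part of the Jacobian of a cuspidal curve is also behind the counterexample of Mehta and Subramanian to base change for Nori's group scheme \cite{MS02}.

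\begin{proposition}\label{ex}
If $X$ is a curve of genus $g\geq2$, some essentially finite bundle on $X_K$ has no nef model.
\end{proposition}

\begin{proof}
Let $K'$ denote a finite extension of $K$, enlarged as needed, and $R'\subset K'$ a DVR with fraction field $K'$ dominating $R$. Let $J$ be the Jacobian of $X_{R'}$.

\emph{Step 1: $J$ has a finite flat closed subgroup $N$ of order $p$ whose special fibre is not of multiplicative type.} In characteristic $p$ the $p$-torsion of a nonzero abelian variety is not of multiplicative type. So if $\chr K=p$, then $J_{K'}$ contains $\mathbb Z/p$ or $\alpha_p$, and we let $N$ be its closure. The Cartier dual $N^\vee$ is not \'etale on the generic fibre, hence not on the special fibre either.

If $\chr K=0$, write the generic fibre of $B=J[p]$ as a product of groups of order $p$, with closures $N_i$. If all $N_i^\vee$ were \'etale, then $B^\vee\to\prod N_i^\vee$ would be an isomorphism, being finite and generically an isomorphism with normal target. Then $B$ would be of multiplicative type, which is false. So one of the $N_i$ will do.

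\emph{Step 2: a singular curve.} By \cite[Proposition 6.2.1]{Ra70} the inclusion $N\subset J$ defines a pointed $N^\vee$-torsor $\tau:T\to X_{R'}$ which is nontrivial on both geometric fibres. Since $\tau_*\sO_T$ has degree zero, these fibres have arithmetic genus $g'=p(g-1)+1>g$.

A geometric fibre on which $N^\vee$ is \'etale is smooth and connected. Consider one on which $N^\vee$ is $\mu_p$ or $\alpha_p$, for instance the special fibre. It is generically given by an equation $z^p=a$. Here $a$ is not a $p$-th power, since a rational section of a finite torsor over a smooth curve extends to a section. So this fibre is integral, and its normalization is purely inseparable over the fibre of $X$. It is therefore unibranch of geometric genus $g$.

The group scheme $J'=\Pic^0_{T/R'}$ is smooth, separated and of finite type. Over a singular geometric fibre it is an extension of an abelian variety of dimension $g$ by a smooth connected unipotent group of dimension $g'-g$ \cite[\S\S9.2, 9.3]{BLR}.

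\emph{Step 3: some torsion point of $J'(K')$ is not in $J'(R')$.} Suppose that $T_{K'}$ is smooth, and take a prime $\ell\neq p$. We may assume that $J'(K')[\ell]$ has order $\ell^{2g'}$. But $J'[\ell]$ is \'etale and separated, so $J'(R')[\ell]$ injects into the special fibre and has order at most $\ell^{2g}$.

If $T_{K'}$ is not smooth, then $\chr K=p$ and we may assume that $J'_{K'}$ contains $\mathbb G_a$, all of whose points are torsion. The closure of $\mathbb G_a$ in $J'$ is of finite type. So if $u$ is the coordinate of $\mathbb G_a$, some $t^nu$ is regular on this closure. A point with $t^nu\notin R'$ is not in $J'(R')$.

We obtain a torsion line bundle $L$ on $T_{K'}$ which does not extend to a line bundle on $T$, since any extension would have degree zero on both fibres.

\emph{Step 4.} Let $V$ be the direct image of $L$ under $T_{K'}\to X_K$. If $V$ had a nef model, its pull-back to $T$ would have nef special fibre and would have $L$ as a generic quotient. As $T$ has reduced special fibre, Lemma \ref{key} would extend $L$ to a line bundle on $T$. So $V$ has no nef model.

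It remains to see that $V$ is essentially finite. The bundle $V_{\Kb}$ is filtered by the conjugates of $\tau_*L$ under the $K$-embeddings $K'\to\Kb$. Over $\Kb$ the bundle $\tau^*\tau_*L$ is filtered by the translates of $L$ under $N^\vee(\Kb)$. Both filtrations split if $\chr K=0$. So on some smooth curve finite over $X_{\Kb}$, the bundle $V$ becomes an iterated extension of trivial line bundles, split if $\chr K=0$. In characteristic $p$, every class in $H^1(\sO)$ of a projective curve is killed by Frobenius and Artin--Schreier covers. In both cases $V$ is trivialized by a finite surjective morphism, which we may define over a finite extension of $K$. As $X_K$ is normal, $V$ is essentially finite \cite{TZ}.
\end{proof}

We finish with the last assertion of Theorem \ref{test}. To take Frobenius roots of a bundle we use the Godeaux--Serre method of slicing a quotient, as in \cite{KV}.

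\begin{proposition}\label{sharp}
Let $k$ be algebraically closed of characteristic $p$, and $m\geq1$. Over a finite extension of $k[[t]]$ there are a smooth projective curve, a connected pointed $G'$-torsor over its generic fibre with $m(G')=m$ and with no finite model, and a model $E'$ of the bundle attached to a faithful representation, such that $(F^{m-1})^*E'_k$ is semistable.
\end{proposition}

\begin{proof}
We make finite extensions of $R=k[[t]]$ freely. The generic curve of each genus is ordinary \cite{Ko}, so there is a curve $X$ of genus at least $2$ whose generic fibre is ordinary and whose special fibre is not. Apply the second argument of Step 1 above to the Frobenius kernel $B$ of $J$, whose generic fibre is $\mu_p^g$. It gives $N$ as in Step 1 with $N_K=\mu_p$.

Then $T_K\to X_K$ is \'etale and cyclic of degree $p$. Steps 2--4 give a line bundle $L$ of prime order $\ell\neq p$ such that $V=\tau_*L$ has no nef model. This bundle is trivialized by the Galois closure of a tower of cyclic \'etale covers of degrees $p$ and $\ell$. So $V=V_W$ for a torsor $Y$ under a constant subgroup $G\subset\GL(W)$ with $p^2\nmid|G|$. Let $E$ be a semistable model of $V$, let $r$ be its rank and $P$ its frame bundle. Note that $E_k$ is not nef.

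Put $n=m-1$, and let $\Gamma$ be the kernel of the Frobenius homomorphism $\phi:\GL_r\to\GL_r$ which raises entries to the power $p^n$. Let $\bP$ be the space of lines in $k^2\oplus\mathrm{Mat}_{r\times(r+1)}(k)$, with $\GL_r$ acting on the matrices by left multiplication. The action is free on the open set $\bP^0$ where the vector is nonzero and the matrix has rank $r$. The complement of $\bP^0$ has codimension two.

The group $\GL_r/\Gamma\simeq\GL_r$ acts on $\bP/\Gamma$, and Frobenius induces a finite equivariant map $\bP/\Gamma\to\bP$. Hence $S=P\times^{\GL_r}(\bP/\Gamma)$ is projective over $X$. Its open subset $S^0=P\times^{\GL_r}(\bP^0/\Gamma)$ is smooth over $X$. The morphism $P\times\bP^0\to S^0$ is a $\GL_r$-torsor, the group acting on $P$ through $\phi$. The corresponding vector bundle $E'$ satisfies $(F^n)^*E'\simeq E|_{S^0}$.

By Bertini's theorem, a general complete intersection curve in $S_k$ lies in $S^0_k$, is smooth and connected, and maps separably onto $X_k$. Lift it to a smooth projective $R$-curve $X'\subset S^0$, and restrict $E'$ to $X'$. Then $(F^n)^*E'_k$ is a separable pull-back of $E_k$, so it is semistable and not nef. In particular $E'$ is a semistable model which is not nef.

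The preimage of $Y\subset P_K$ in the frame bundle of $E'_K$ is a torsor under $\phi^{-1}(G)$. After a finite extension it is pointed. The connected component of the point is a torsor under an open subgroup $G'$ of $\phi^{-1}(G)$, and $m(G')\leq n+1$. By Lemma \ref{restr} this torsor has no finite model. The equivalence of (i) and (ii) then forces $m(G')=n+1=m$.
\end{proof}

\end{document}
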